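# The Variance of the Total Curvature of Random Polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cantarella, Grosberg, Kusner, and Shonkwiler found the expected total curvature of a closed $n$-gon in $\mathbb R^3$ under the symmetric measure. We find the whole distribution of a turning angle, in space and in the plane. This recovers their formula and gives a closed form for plane polygons. We then compute the variance of total curvature exactly for every $n$. In space it is an explicit rational combination of $1$, $\pi^2$, $\zeta(3)$, and $\pi^4$. In both dimensions, total curvature obeys a central limit theorem. We also obtain the exact expected total torsion and average crossing number, and show that at least $13/14$ of hexagons and $145/168$ of heptagons are unknotted.

## 1. Introduction

Closed random polygons are a basic model for ring polymers, and the total curvature $\kappa$, the sum of the turning angles, is one of the simplest measures of their complexity. An open polygon with independent isotropic edges has independent turning angles, so the statistics of $\kappa$ are classical. Closing the polygon makes each turning angle depend on all the others, and exact results become scarce.

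Building on work of Hausmann and Knutson [13], Cantarella, Deguchi, and Shonkwiler [4] defined the *symmetric measure* $\sigma$ on the space $\mathrm{Pol}_d(n)$ of closed $n$-gons of length 2 in $\mathbb R^d$, for $d=2,3$. The main theorem of Cantarella, Grosberg, Kusner, and Shonkwiler [5] is that
$$\mathbb E(\kappa;\mathrm{Pol}_3(n),\sigma)=\frac\pi2n+\frac\pi4\,\frac{2n}{2n-3}.\tag{1}$$
They left open the variance of $\kappa$, the exact mean for plane polygons, the expected total torsion, and the expected average crossing number.

Berglund [2] approached several of these questions by bounding the total variation distance between short arcs of open and closed polygons. For plane polygons he bounded the variance of $\kappa$ by a quantity asymptotic to $43\pi^2n$. For equilateral polygons, the mean of $\kappa$ is known asymptotically [12] and as an exact integral [6]. We know of no earlier exact formula for the variance in either model.

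This paper answers the four questions. Theorem 1 gives the distribution of a turning angle in both dimensions. Its first moment in space is (1), and its first moment in the plane gives
$$\mathbb E(\kappa;\mathrm{Pol}_2(n),\sigma)=\frac\pi2n+\frac n\pi\,\psi'\Big(\frac{n-1}2\Big),$$
where $\psi'(x)=\sum_{j\ge0}(x+j)^{-2}$ is the trigamma function.

Our main result concerns the correlations between turning angles. In Theorem 5 we show that the edge directions of a closed polygon are a mixture of independent directions, provided that their common density is allowed to be complex. This density is the Poisson kernel of hyperbolic space at an imaginary point. The correlation of nonadjacent angles follows quickly (Proposition 10). Adjacent angles lead to elliptic integrals, and we find a first-order recurrence in $n$ for their correlation (Proposition 13). The outcome is Theorem 7, a finite formula for the variance on $\mathrm{Pol}_3(n)$ for every $n$. For example,
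$$\operatorname{Var}(\kappa;\mathrm{Pol}_3(4),\sigma)=\frac32\pi^4+14\zeta(3)-\frac{3536}{225}\pi^2-\frac{20}3,$$
and for large $n$,
$$\operatorname{Var}(\kappa;\mathrm{Pol}_3(n),\sigma)=\Big(\frac{\pi^2}4-2\Big)n-\frac{\pi^2}{48}+O(n^{-1}).$$
Theorem 14 expresses the planar variance as a single integral, and Theorem 15 shows that $\kappa$ is asymptotically normal.

The same tools give the expected total torsion (Theorem 4) and average crossing number (Theorem 16). They also raise the lower bounds in [5] for the fractions of unknotted hexagons and heptagons from $1/3$ and $1/11$ to $13/14$ and $145/168$ (Corollary 18).

## 2. The symmetric measure and the distribution of turning angles

Throughout, $d\in\{2,3\}$ and $n\ge3$. A polygon has edges $e_1,\dots,e_n$, indexed cyclically, with directions $\omega_j=e_j/|e_j|$. We write $\theta(\omega,\omega')\in[0,\pi]$ for the angle between two directions, so that $\theta_j=\theta(\omega_j,\omega_{j+1})$ and $\kappa=\sum\theta_j$. Integrals over spheres use the uniform probability measure.

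The goal of this section is to compare $\theta_1$ with the turning angle of an open polygon.

**Theorem 1.** *Let $\vartheta$ be the angle between two independent uniform directions in $\mathbb R^d$. Let $b>0$ be independent of $\vartheta$, with $b^2\sim\mathrm{Beta}\big(\frac{(d-1)(n-2)}2,\,d-1\big)$. Then on $\mathrm{Pol}_d(n)$,*
$$\tan\frac{\theta_1}2\ \text{ has the same distribution as }\ \frac1b\tan\frac\vartheta2 .$$
*In particular, on $\mathrm{Pol}_3(n)$ we have, for $0\le t<\pi$,*
$$\mathbb P(\theta_1>t)=\cos^2\tfrac t2\ \,{}_2F_1\big(1,2;n;\sin^2\tfrac t2\big).$$

**Corollary 2.** *On $\mathrm{Pol}_2(n)$ we have $\mathbb E\theta_1=\frac\pi2+\frac1\pi\psi'\big(\frac{n-1}2\big)$. On $\mathrm{Pol}_3(n)$ we have*
$$\mathbb E\theta_1=\frac{n-1}{2n-3}\,\pi,\qquad \mathbb E\theta_1^2=\frac{n-1}{2n-3}\Big(\pi^2-4(n-2)\psi'(n-1)\Big).\tag{2}$$

### 2.1 Frames and Polygons

We recall the construction from [4, 13]. Let $\mathbb F=\mathbb R$ if $d=2$ and $\mathbb F=\mathbb C$ if $d=3$, and identify $\mathbb R^d$ with $\mathbb R\times\mathbb F$. The Hopf map on row vectors in $\mathbb F^2$ is
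$$\operatorname{Hopf}(u,v)=(|u|^2-|v|^2,\ 2\bar uv).$$
This vector has length $|u|^2+|v|^2$, and its angle with the first axis is $2\arctan(|v|/|u|)$. Right multiplication by a unitary $2\times2$ matrix over $\mathbb F$ corresponds to an orthogonal transformation of $\mathbb R^d$, and every rotation arises in this way.

Let $V_2(\mathbb F^n)$ be the space of $n\times2$ matrices with orthonormal columns. Applying the Hopf map to the rows of such a matrix gives a closed polygon of length 2. The symmetric measure $\sigma$ is the image of Haar measure under this map. It is invariant under rotations and under permutations of the edges.

We will often use the identity that underlies the integral geometry of total curvature [9, 17]:
$$\theta(\omega,\omega')=\frac\pi2\Big(1-\int_{S^{d-1}}\operatorname{sgn}(u\cdot\omega)\operatorname{sgn}(u\cdot\omega')\,du\Big).\tag{3}$$

### 2.2 Deleting an Edge

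The next lemma is a form of the classical triangular decomposition of the matrix beta distribution (cf. [18, Chapter 3]).

**Lemma 3.** *Let $b$ be as in Theorem 1, and let $V$ be an independent Haar-distributed element of $V_2(\mathbb F^{n-1})$, with rows $(u_j,v_j)$ for $2\le j\le n$. Up to an orthogonal transformation of $\mathbb R^d$, a random polygon in $\mathrm{Pol}_d(n)$ is distributed as*
$$e_1=(1-b^2,0),\qquad e_j=\operatorname{Hopf}(bu_j,v_j)\quad(2\le j\le n).$$

*Proof.* Let $U\in V_2(\mathbb F^n)$ be Haar distributed. Its first row consists of two coordinates of a uniform unit vector in $\mathbb F^n$. Hence its squared norm is $1-b^2$, with $b$ distributed as stated.

Multiply $U$ on the right by a unitary matrix, depending only on the first row, which turns that row into $(\sqrt{1-b^2},0)$. The columns remain orthonormal. So the other rows are $(bu_j,v_j)$ for some $V\in V_2(\mathbb F^{n-1})$.

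Left multiplication by a unitary matrix acting on the last $n-1$ rows preserves the law of $U$ and fixes its first row. Therefore $V$ is Haar distributed conditionally on the first row. ∎

*Proof of Theorem 1.* In Lemma 3, $\tan(\theta_1/2)=|v_2|/(b|u_2|)$. The direction of $\operatorname{Hopf}(u_2,v_2)$ is uniform, so $|v_2|/|u_2|$ is distributed as $\tan(\vartheta/2)$.

When $d=3$ we have $\mathbb P(\tan^2(\vartheta/2)>x)=1/(1+x)$. Therefore
$$\mathbb P(\theta_1>t\mid b)=\frac1{1+b^2\tan^2\frac t2}=\frac{\cos^2\frac t2}{1-(1-b^2)\sin^2\frac t2}.\tag{4}$$
Expand the geometric series and use $\mathbb E(1-b^2)^k=(2)_k/(n)_k$. ∎

*Proof of Corollary 2.* Put
$$f(b)=\frac4\pi\int_0^\infty\frac{\arctan(x/b)}{1+x^2}\,dx.$$
Then $f(1)=\frac\pi2$ and $f'(b)=\frac4\pi\frac{\log b}{1-b^2}$. Integrating by parts, for $k\ge1$,
$$\int_0^1kb^{k-1}f(b)\,db=\frac\pi2+\frac4\pi\sum_{j\ge0}\frac1{(k+1+2j)^2}=\frac\pi2+\frac1\pi\psi'\Big(\frac{k+1}2\Big).\tag{5}$$
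For $d=2$, the angle $\vartheta$ is uniform on $[0,\pi]$, so $\mathbb E(\theta_1\mid b)=f(b)$. The density of $b$ is $(n-2)b^{n-3}$, and (5) with $k=n-2$ gives the first claim.

For $d=3$, integrate (4) against $dt$ and against $2t\,dt$. The substitution $x=\tan(t/2)$ and partial fractions give
$$\mathbb E(\theta_1\mid b)=\frac\pi{1+b},\qquad \mathbb E(\theta_1^2\mid b)=\frac{\pi^2-2\pi bf(b)}{1-b^2}.$$
The density of $b$ is now $2(n-1)(n-2)b^{2n-5}(1-b^2)$. Integrating, and using (5) with $k=2n-3$, gives (2). ∎

### 2.3 Expected Total Torsion

The total torsion $\tau$ of a space polygon is the sum over $j$ of the unsigned angle between $e_{j-1}\times e_j$ and $e_j\times e_{j+1}$. The asymptotic value $\frac\pi2n-\frac\pi4$ was predicted in [5].

**Theorem 4.** *For $n\ge3$,*
$$\mathbb E(\tau;\mathrm{Pol}_3(n),\sigma)=\frac{n(n-3)}{2n-5}\,\pi=\frac\pi2n-\frac\pi4\,\frac{2n}{2n-5}.$$

*Proof.* Triangles have $\tau=0$, so let $n\ge4$. The torsion angle at $e_1$ is $\pi-\phi$, where $\phi$ is the angle between the projections of $e_n$ and $e_2$ to $e_1^\perp$.

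In Lemma 3 these projections are $2b\bar u_nv_n$ and $2b\bar u_2v_2$. Thus $\phi$ is also the angle between the projections, to a fixed plane, of two edges of a random polygon in $\mathrm{Pol}_3(n-1)$.

By rotation invariance, the probability that $u\cdot e$ has opposite signs on these two edges does not depend on the unit vector $u$. So (3), applied in the plane and in space, shows that $\mathbb E\phi$ equals the expected angle between the edges themselves. By (2) this is $\pi(n-2)/(2n-5)$. Subtract from $\pi$ and multiply by $n$. ∎

## 3. The joint distribution of edge directions

To compute a variance we need several turning angles at once. Fix a unit vector $\nu\in\mathbb R^d$. For $0\le y<1$ put
$$c=\sqrt{1-y^2},\qquad h(\omega)=(c-iy\,\nu\cdot\omega)^{-(d-1)}.$$
An elementary integration shows that $\int h\,d\omega=1$. For a continuous rotation-invariant function $\Phi$ of $n$ directions, define
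$$[\Phi](y)=\int\Phi(\omega_1,\dots,\omega_n)\,h(\omega_1)\cdots h(\omega_n)\,d\omega_1\cdots d\omega_n .$$
This does not depend on $\nu$. Directions that do not appear in $\Phi$ can be omitted from the integral.

**Theorem 5.** *Let $y\in(0,1)$ be random, with density proportional to $y^{d-1}c^{(d-1)n-d-2}$. If $\mathbb E\,\big|[\Phi](y)\big|<\infty$, then*
$$\mathbb E(\Phi;\mathrm{Pol}_d(n),\sigma)=\mathbb E\,[\Phi](y).$$

Finite exchangeable sequences are known in general to be signed mixtures of independent ones [15]. What matters here is that the mixture is explicit and that $h$ does not depend on $n$.

We will use the description of $\sigma$ as a conditioned Hopf-Gaussian measure from [5], in the following precise form. Let $Q$ be an $n\times2$ matrix of independent entries in $\mathbb F$, each with density proportional to $e^{-|x|^2}$. Applying the Hopf map to its rows gives independent edges $\tilde e_j$. Their directions are uniform, and their lengths are $\mathrm{Gamma}(d-1,1)$ variables independent of the directions. Put $s=\sum\tilde e_j$.

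**Lemma 6.** *Let $\Phi$ be a bounded, continuous, scale-invariant function on $(\mathbb R^d\setminus\{0\})^n$. The measure $B\mapsto\mathbb E\big(\Phi(\tilde e)\mathbf 1_{s\in B}\big)$ has a continuous density $p_\Phi$, and*
$$\mathbb E(\Phi;\mathrm{Pol}_d(n),\sigma)=p_\Phi(0)/p_1(0).$$

*Proof.* Write $Q=UW^{1/2}$ with $W=Q^*Q$. Then $U$ is Haar distributed on $V_2(\mathbb F^n)$ and independent of $W$. The Wishart density of $W$ is proportional to $(\det W)^{a}e^{-\operatorname{tr}W}$, where $a=\frac{(d-1)(n-1)}2-1\ge0$ (see [14, 18]).

With $L=\sum|\tilde e_j|$ and $s=(s_1,s_2)\in\mathbb R\times\mathbb F$, we have
$$W=\frac12\begin{pmatrix}L+s_1&s_2\\ \bar s_2&L-s_1\end{pmatrix}.$$
Hence, for a constant $C$ that does not depend on $\Phi$,
$$p_\Phi(s)=C\int_{|s|}^\infty(L^2-|s|^2)^{a}e^{-L}\ \mathbb E_U\,\Phi\big(\operatorname{Hopf}(UW^{1/2})\big)\,dL .$$
This is continuous in $s$ by dominated convergence. At $s=0$ the matrix $W$ is scalar, so the inner expectation is $\mathbb E(\Phi;\mathrm{Pol}_d(n),\sigma)$. ∎

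*Proof of Theorem 5.* Take $\xi=(y/c)\nu$. Conditionally on the direction $\omega_j$ of $\tilde e_j$, the expectation of $e^{i\xi\cdot\tilde e_j}$ is
$$(1-i\xi\cdot\omega_j)^{-(d-1)}=c^{d-1}h(\omega_j).$$
So the Fourier transform of $p_\Phi$ at $\xi$ is $c^{(d-1)n}[\Phi](y)$.

The radial part of $d\xi$ is $y^{d-1}c^{-d-2}\,dy$, so the hypothesis says that this transform is integrable. The same holds for $\Phi=1$, since $n\ge3$. Compute $p_\Phi(0)$ and $p_1(0)$ by Fourier inversion and apply Lemma 6. ∎

## 4. The variance of total curvature for space polygons

In this section $d=3$. Let $\gamma_k=4^{-k}\binom{2k}k$, and define numbers $\mu_k\in\mathbb Q+\mathbb Q\,\zeta(3)$ by
$$\mu_0=\tfrac72\zeta(3),\qquad \mu_1=\tfrac12(\mu_0-1),$$
$$2(k+1)^3\mu_{k+1}=(2k+1)(2k^2+2k+1)\mu_k-2k^3\mu_{k-1}\qquad(k\ge1).\tag{6}$$
For $k\ge1$ put
$$\lambda_k=k\big((4k^2-6k+3)\mu_{k-1}-2k(2k-1)\mu_k\big).$$
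Thus $\lambda_1=1$ and $\lambda_2=(34-35\zeta(3))/8$. Finally, let
$$\rho_n=\frac1{\gamma_{n-1}\gamma_{n-2}}\Big(\frac{\pi^2}6-\sum_{k=1}^{n-2}\frac{\gamma_k^2\lambda_k}{2k-1}\Big)-\frac{(n-1)(2n-5)}{2(2n-3)}\,\pi^2 .\tag{7}$$

**Theorem 7.** *For every $n\ge3$, the variance of total curvature on $\mathrm{Pol}_3(n)$ is given by*
$$\begin{aligned}\frac{\operatorname{Var}\kappa}n={}&\frac{n-1}{2n-3}\Big(\pi^2-4(n-2)\psi'(n-1)\Big)+2\rho_n\\&+\frac{\pi^2}4(n-1)(n-3)\,\psi'\Big(n-\frac32\Big)-\frac{n(n-1)^2}{(2n-3)^2}\,\pi^2 .\end{aligned}$$
*In particular, it is a rational combination of $1$, $\pi^2$, $\zeta(3)$, and $\pi^4$. As $n\to\infty$,*
$$\operatorname{Var}\kappa=\Big(\frac{\pi^2}4-2\Big)n-\frac{\pi^2}{48}+O(n^{-1}).$$

Since the edges are exchangeable, in either dimension we have
$$\operatorname{Var}\kappa=n\,\mathbb E\theta_1^2+2n\,\mathbb E\theta_1\theta_2+n(n-3)\,\mathbb E\theta_1\theta_3-n^2(\mathbb E\theta_1)^2.\tag{8}$$
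By Corollary 2, only the two mixed moments remain. We compute them with Theorem 5. The density of $y$ is $y^2c^{2n-5}/Z_n$, where
$$\int_0^1c^{2n-5}\,dy=\frac\pi2\gamma_{n-2}=(2n-2)Z_n.\tag{9}$$

We first collect the integrals we will need. Let $K(q)$ and $E(q)$ be the complete elliptic integrals with parameter $q$, the square of the modulus, and let
$$D(q)=\frac{K-E}q=\int_0^{\pi/2}\frac{\sin^2t\,dt}{\sqrt{1-q\sin^2t}}.$$
With primes denoting $d/dq$, the standard differentiation formulas give
$$E'=-\frac D2,\qquad (K-E)'=\frac E{2(1-q)},\qquad \big((1-q)K^2\big)'=-DK.\tag{10}$$

**Lemma 8.** *For $k\ge2$,*
$$\int_0^1(1-q)^{k-1}D\,\big(2kK-(2k-1)E\big)\,dq=\frac{\pi^2}4+\lambda_k .$$

*Proof.* For the moment, let $\mu_l$, $\alpha_l$, and $\varepsilon_l$ denote the integrals over $[0,1]$ of $(1-q)^l$ times $K^2$, $KE$, and $E^2$, respectively. The value $\int_0^1K^2\,dq=\frac72\zeta(3)$ is known, as is the recurrence (6); see Wan [21]. We rederive the recurrence because we need an intermediate identity.

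Use (10) to integrate the derivatives of $q(1-q)^{l+1}K^2$, of $(1-q)^{l+1}(K-E)^2$, and of $q(1-q)^lE^2$. For $l\ge0$ this gives, in turn,
$$\alpha_l=(l+1)(\mu_l-\mu_{l+1}),$$
$$(l+2)\varepsilon_l=(2l+3)\alpha_l-(l+1)\mu_l,$$
$$(l+2)\varepsilon_l-\alpha_l=l\varepsilon_{l-1}+\delta_{l0}.$$
For $l=0$ these yield $\mu_0-2\mu_1=1$. For $l\ge1$ they yield
$$l\varepsilon_{l-1}=(l+1)\big((2l+1)\mu_l-(2l+2)\mu_{l+1}\big),\tag{11}$$
and also $(l+1)\varepsilon_{l-1}=l\big(2l\mu_{l-1}-(2l+1)\mu_l\big)$. Eliminating $\varepsilon_{l-1}$ gives (6), so the two meanings of $\mu_l$ agree.

By (10), the integrand in the lemma is $(1-q)^{k-1}\big((2k-1)E^2-2k(1-q)K^2\big)'$. After integration by parts, the integral is
$$\frac{\pi^2}4+(k-1)\big((2k-1)\varepsilon_{k-2}-2k\mu_{k-1}\big).$$
Now apply (11) with $l=k-1$. ∎

### 4.1 Nonadjacent Turning Angles

**Lemma 9.** *Let $g(w)=yw/\sqrt{1-y^2w^2}$. For every unit vector $u$,*
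$$\int_{S^2}\operatorname{sgn}(u\cdot\omega)\,h(\omega)\,d\omega=i\,g(u\cdot\nu).$$

*Proof.* For real $r\in(-1,1)$, consider $P_r(\omega)=(1-r^2)/(1-r\,\nu\cdot\omega)^2$. Put $w=u\cdot\nu$ and $x=u\cdot\omega$. The average of $P_r$ over rotations about $u$ is
$$\frac{(1-r^2)(1-rwx)}{R^{3/2}}=\frac{\partial}{\partial x}\,\frac{x-rw}{\sqrt R},\qquad R=(x-rw)^2+(1-r^2)(1-x^2).$$
Integrating against $\frac12\operatorname{sgn}(x)\,dx$ gives
$$\int\operatorname{sgn}(u\cdot\omega)P_r(\omega)\,d\omega=\frac{rw}{\sqrt{1-r^2(1-w^2)}}.$$
Both sides are holomorphic in $r$ off the real rays $|r|\ge1$. Set $r=iy/c$, where $P_r=h$. ∎

**Proposition 10.** *For $n\ge4$, we have $\mathbb E\theta_1\theta_3=\frac{\pi^2}4(n-1)\,\psi'(n-\frac32)$.*

*Proof.* By (3) and Lemma 9,
$$[\theta_1]=\frac\pi2\Big(1+\int_0^1g(w)^2\,dw\Big)=\frac\pi2\,\frac{\operatorname{artanh}y}y.$$
The angles $\theta_1$ and $\theta_3$ involve disjoint pairs of edges, so $[\theta_1\theta_3]=[\theta_1]^2$. This is integrable against the law of $y$. Theorem 5 and (9) give
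$$\mathbb E\theta_1\theta_3=\frac{\pi^2}4(2n-2)\,\frac{\int_{-1}^1\operatorname{artanh}^2y\ (1-y^2)^{n-5/2}\,dy}{\int_{-1}^1(1-y^2)^{n-5/2}\,dy}.$$
Under the weight in this quotient, $\frac{1+y}2$ has the $\mathrm{Beta}(n-\frac32,n-\frac32)$ distribution. So $2\operatorname{artanh}y$ is the difference of the logarithms of two independent $\mathrm{Gamma}(n-\frac32)$ variables. Each logarithm has variance $\psi'(n-\frac32)$, and the quotient is therefore $\frac12\psi'(n-\frac32)$. ∎

### 4.2 Adjacent Turning Angles

Adjacent angles share an edge, so
$$[\theta_1\theta_2]=\int A(\omega)^2h(\omega)\,d\omega,\qquad\text{where } A(\omega)=\int\theta(\omega,\omega')h(\omega')\,d\omega'.$$
In this subsection we write
$$z=\nu\cdot\omega,\qquad m=y^2,\qquad q=y^2(1-z^2),$$
and $K$, $E$, $D$ are always evaluated at $q$.

**Lemma 11.** *We have $A=\frac\pi2(1-iG)$, where $G(y,z)$ is real and odd in $z$, and*
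$$\frac{\partial G}{\partial z}=\frac{2y}\pi D,\qquad G(y,1)=\frac{1-c}y.$$
*In particular $|G|\le1$, and $G\ge0$ for $z\ge0$.*

*Proof.* By (3) and Lemma 9, the formula for $A$ holds with
$$G=\int\operatorname{sgn}(u\cdot\omega)\,g(u\cdot\nu)\,du.$$
This is odd in $z$, and $G(y,1)=\int_0^1g=(1-c)/y$.

Write $z=\cos\beta$, and parametrize the great circle $\omega^\perp$ so that $u\cdot\nu=\sin\beta\cos t$. As $\omega$ turns toward $\nu$ at unit speed, this circle moves with normal velocity $\cos t$. The function $\operatorname{sgn}(u\cdot\omega)$ jumps by 2 across it. Hence
$$\sin\beta\,\frac{\partial G}{\partial z}=\frac2{4\pi}\int_0^{2\pi}g(\sin\beta\cos t)\cos t\,dt=\frac{2y\sin\beta}\pi\,D .\qquad∎$$

The function $G$ is an incomplete integral. After rescaling, however, both of its derivatives involve only $K$ and $E$. This is what makes an exact answer possible.

**Lemma 12.** *For $0<z<1$, regard $\Lambda=yG/c$ as a function of $(m,q)$ on $0<q<m<1$. Then $\Lambda\to0$ as $m\downarrow q$, and*
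$$\frac{\partial\Lambda}{\partial m}\Big|_q=\frac{(1-q)K-(1-m)E}{\pi\,c^3\sqrt m\,\sqrt{m-q}}\ \ge0.$$

*Proof.* The limit $m\downarrow q$ corresponds to $z\to0$, where $G$ vanishes. In the variables $(y,z)$, we claim that
$$\Lambda_z=\frac2\pi\,\frac{y^2D}c,\qquad\Lambda_y=\frac2\pi\,\frac{yzK}{c^3}.$$
The first identity is Lemma 11. Both sides of the second vanish at $z=0$, so we compare their $z$-derivatives.

Since $y^2D=(K-E)/(1-z^2)$, the identities (10) give
$$\partial_y\Lambda_z=\frac{2y}{\pi c^3}\Big(\frac{c^2E}{1-q}+mD\Big).$$
They also give $2K'=\frac E{1-q}-D$, and so
$$\partial_z(zK)=K-2(m-q)K'=\frac{c^2E}{1-q}+mD.$$
This proves the claim.

With $q$ fixed, $y=\sqrt m$ and $z=\sqrt{1-q/m}$. The chain rule gives
$$\frac{\partial\Lambda}{\partial m}\Big|_q=\frac{\Lambda_y}{2y}+\frac{q\Lambda_z}{2m^2z}=\frac{(m-q)K+(1-m)(K-E)}{\pi c^3mz}.$$
This is nonnegative and equals the stated expression. ∎

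**Proposition 13.** *For $n\ge3$, we have $\mathbb E\theta_1\theta_2=\rho_n$.*

*Proof.* We have $|A|\le\pi$ and
$$\int|h|\,d\omega=\frac{\arcsin y}{yc}\le\frac\pi{2c}.$$
So Theorem 5 applies to $\theta_1\theta_2$ for all $n\ge3$. Since $A^2=\pi A-\frac{\pi^2}4-\frac{\pi^2}4G^2$, it gives
$$\mathbb E\theta_1\theta_2=\pi\,\mathbb E\theta_1-\frac{\pi^2}4-\frac{\pi^2}4\,\mathbb EM(y),\qquad M(y)=\int G^2h\,d\omega.\tag{12}$$

We begin by simplifying $M$. The function $G^2$ is even in $z$, and the even part of $h$ is
$$\frac{c^2-y^2z^2}{(c^2+y^2z^2)^2}=\frac\partial{\partial z}\,\frac z{1-q}.$$
Integrate by parts over $0\le z\le1$ using Lemma 11, and substitute $dq=-2y^2z\,dz$. The result is
$$y^2M=(1-c)^2-\frac{2c}\pi S(m),\qquad S(m)=\int_0^m\Lambda(m,q)\frac{D}{1-q}\,dq .$$
Since $0\le\Lambda\le1/c$ and $D=O\big(\log\frac2{1-q}\big)$, we have $S=O(c^{-1}\log^2\frac2c)$.

Put
$$Y_n=\int_0^1c^{2n-4}\big(\pi+S(y^2)\big)\,dy.$$
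By (9), $\int_0^1(1+c^2)c^{2n-5}\,dy=(4n-5)Z_n$. Hence $\mathbb EM=4n-5-2Y_n/(\pi Z_n)$. Substituting this and (2) into (12) yields
$$\mathbb E\theta_1\theta_2=\frac{R_n}{\gamma_{n-1}\gamma_{n-2}}-\frac{2(n-1)(n-2)}{2n-3}\,\pi^2,\qquad R_n=(2n-2)\gamma_{n-1}Y_n.\tag{13}$$

Next we find a recurrence for $R_n$. By Lemma 12 and Tonelli's theorem, $S$ is locally absolutely continuous, with
$$S'(m)=\int_0^m\frac{\partial\Lambda}{\partial m}\,\frac D{1-q}\,dq.$$
We also have
$$\frac d{dy}\big(yc^{2n-2}\big)=(2n-1)c^{2n-2}-(2n-2)c^{2n-4}.$$
Integrate this against $\pi+S$ by parts. The boundary terms vanish by the bound on $S$, and a second use of Tonelli's theorem gives
$$\begin{aligned}(2n-2)Y_n-(2n-1)Y_{n+1}&=\int_0^1\sqrt m\,(1-m)^{n-1}S'(m)\,dm\\&=\frac1\pi\int_0^1\frac D{1-q}\int_q^1\frac{(1-m)^{n-5/2}\big((1-q)K-(1-m)E\big)}{\sqrt{m-q}}\,dm\,dq .\end{aligned}$$
The inner integral is evaluated by the beta integral
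$$\int_q^1(1-m)^{j-1/2}(m-q)^{-1/2}\,dm=\pi\gamma_j(1-q)^j,$$
with $j=n-2$ and $j=n-1$. Since $(2n-2)\gamma_{n-1}=(2n-3)\gamma_{n-2}$, Lemma 8 with $k=n-1$ now gives
$$\begin{aligned}(2n-2)Y_n-(2n-1)Y_{n+1}&=\int_0^1(1-q)^{n-2}D\,(\gamma_{n-2}K-\gamma_{n-1}E)\,dq\\&=\frac{\gamma_{n-1}}{2n-3}\Big(\frac{\pi^2}4+\lambda_{n-1}\Big).\end{aligned}$$
Multiplying by $\gamma_{n-1}$, we obtain
$$R_n-R_{n+1}=\frac{\gamma_{n-1}^2}{2n-3}\Big(\frac{\pi^2}4+\lambda_{n-1}\Big)\qquad(n\ge3).\tag{14}$$

The initial value comes from triangles, which always have $\kappa=2\pi$. For $n=3$, formula (2) gives $\mathbb E\theta_1^2=\frac{2\pi^2}9+\frac83$. Then (8) forces $\mathbb E\theta_1\theta_2=\frac{5\pi^2}9-\frac43$. By (13),
$$R_3=\frac{17\pi^2}{48}-\frac14=\frac{5\pi^2}{12}-\gamma_1^2\Big(\frac{\pi^2}4+\lambda_1\Big).$$
Now sum (14), using the telescoping identity $\frac{\gamma_k^2}{2k-1}=(2k-1)\gamma_{k-1}^2-(2k+1)\gamma_k^2$. This gives
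$$R_n=\frac{\pi^2}6+\frac{\pi^2}4(2n-3)\gamma_{n-2}^2-\sum_{k=1}^{n-2}\frac{\gamma_k^2\lambda_k}{2k-1}.$$
Substituting in (13) gives (7). ∎

### 4.3 Assembling the Variance

*Proof of Theorem 7.* Insert (2) and Propositions 10 and 13 into (8) to get the exact formula. Its arithmetic form follows because $\psi'(n-1)-\frac{\pi^2}6$ and $\psi'(n-\frac32)-\frac{\pi^2}2$ are rational.

For the asymptotics, use $\psi'(x)=\frac1x+\frac1{2x^2}+\frac1{6x^3}+O(x^{-5})$ in (2) and Proposition 10. This gives
$$\operatorname{Var}\theta_1=\frac{\pi^2}4-2+O(n^{-2}),\qquad\operatorname{Cov}(\theta_1,\theta_3)=\frac{\pi^2}{24n^2}+O(n^{-3}).$$

By Lemma 11, $G=yz/2+O(y^3)$ as $y\to0$. Together with $|M|\le\pi/(2c)$, this shows that $M=m/12+O(m^2/c)$ on all of $[0,1)$. Since $m\sim\mathrm{Beta}(\frac32,n-\frac32)$, we get $\mathbb EM=\frac1{8n}+O(n^{-2})$. So by (12),
$$\operatorname{Cov}(\theta_1,\theta_2)=-\Big(\mathbb E\theta_1-\frac\pi2\Big)^2-\frac{\pi^2}4\mathbb EM=-\frac{\pi^2}{32n}+O(n^{-2}).$$
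Adding these with weights $n$, $n(n-3)$, and $2n$ completes the proof. ∎

The first few values are as follows.

| $n$ | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|
| $\mathbb E\kappa$ | 6.283 | 7.540 | 8.976 | 10.472 | 11.995 |
| $\operatorname{Var}\kappa$ | 0 | 1.169 | 1.834 | 2.389 | 2.905 |

These can be compared with the sampling experiment in [5], where about $91.4\%$ of hexagons and $63\%$ of heptagons had $\kappa<4\pi$. Normal distributions with the means and variances above give $91.2\%$ and $63.1\%$.

## 5. Plane polygons and asymptotic normality

In the plane, Fourier series take the place of elliptic integrals. For $0\le v\le1$ let
$$\chi(v)=\sum_{k\text{ odd}}\frac{v^k}{k^2},\qquad\Omega(v)=\sum_{k,l\text{ odd}}\frac{v^{\max(k,l)}}{k^2l^2},$$
where the indices are positive, and let $\operatorname{Li}_2$ be the dilogarithm.

**Theorem 14.** *With $v=(1-c)/(1+c)$, the variance of total curvature on $\mathrm{Pol}_2(n)$ is*
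$$\begin{aligned}\operatorname{Var}\kappa={}&\frac{\pi^2}{12}n-\frac{n^2}{\pi^2}\,\psi'\Big(\frac{n-1}2\Big)^2\\&+n(n-2)\int_0^1\Big(\operatorname{Li}_2(v^2)+\frac{16}{\pi^2}\big((n-2)\chi(v)^2-\Omega(v)\big)\Big)c^{n-3}\,dc .\end{aligned}$$
*As $n\to\infty$, this is $\frac{\pi^2}{12}n-\frac4{\pi^2}+O(n^{-1})$.*

*Proof.* In Theorem 5 with $d=2$, the variable $c$ has density $(n-2)c^{n-3}$. Measure the angle $\phi$ from $\nu$, and put $r=iy/(1+c)$, so that $r^2=-v$. Then
$$h=\frac1{c-iy\cos\phi}=\frac{1-r^2}{1-2r\cos\phi+r^2}=\sum_{k\in\mathbb Z}r^{|k|}e^{ik\phi}.$$
On $[-\pi,\pi]$ we have the uniformly convergent series
$$|\phi|=\frac\pi2-\frac4\pi\sum_{k\text{ odd}}\frac{\cos k\phi}{k^2},\qquad\phi^2=\frac{\pi^2}3+4\sum_{k\ge1}\frac{(-1)^k\cos k\phi}{k^2}.$$
Integrating term by term gives
$$[\theta_1]=\frac\pi2+\frac4\pi\chi(v),\qquad[\theta_1^2]=\frac{\pi^2}3+4\operatorname{Li}_2(v),\qquad[\theta_1\theta_3]=[\theta_1]^2,$$
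where the last identity is for $n\ge4$.

The integral of $\cos k\phi\cos l\phi$ against $h$ is $\frac12(r^{k+l}+r^{|k-l|})$. Therefore
$$\begin{aligned}[\theta_1\theta_2]&=\int\Big(\frac\pi2-\frac4\pi\sum_{k\text{ odd}}\frac{r^k\cos k\phi}{k^2}\Big)^2h\,\frac{d\phi}{2\pi}\\&=\frac{\pi^2}4+4\chi(v)+\frac8{\pi^2}\big(\chi(v)^2-\Omega(v)\big).\end{aligned}$$
All four functions are bounded, so Theorem 5 applies to them. Corollary 2 gives $4\,\mathbb E\chi(v)=\psi'(\frac{n-1}2)$. Substitute in (8) and use $4(\operatorname{Li}_2(v)-\chi(v))=\operatorname{Li}_2(v^2)$ to get the exact formula.

Finally, $\chi(v)$ and $\Omega(v)$ are both $v+O(v^3)$. Also $\mathbb Ev=\frac1{2n}+O(n^{-2})$, $\mathbb Ev^2=\frac1{2n^2}+O(n^{-3})$, and $\mathbb Ev^3=O(n^{-3})$. So the integral term in the formula is $O(n^{-1})$, and the asymptotic statement follows. ∎

**Theorem 15.** *On $\mathrm{Pol}_d(n)$, the variable $(\kappa-\mathbb E\kappa)/\sqrt{\operatorname{Var}\kappa}$ converges in distribution to a standard normal as $n\to\infty$.*

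*Proof.* Use the coupling $U=QW^{-1/2}$ from Lemma 6. Let $\tilde\omega_j$ be the independent uniform directions of the edges $\tilde e_j$, and put $\tilde\kappa=\sum_{j=1}^n\theta(\tilde\omega_j,\tilde\omega_{j+1})$. The first $n-1$ summands are independent copies of $\vartheta$. We have $\operatorname{Var}\vartheta=\frac{\pi^2}{12}$ for $d=2$ and $\operatorname{Var}\vartheta=\frac{\pi^2}4-2$ for $d=3$. By the classical central limit theorem, Corollary 2, and Theorems 7 and 14, it is enough to show that $(\kappa-\tilde\kappa)/\sqrt n\to0$ in probability.

The matrix $W^{-1/2}$ is a positive multiple of $e^X$ for a traceless self-adjoint matrix $X$. Since $W$ is a sum of $n$ independent matrices with the same law and a scalar mean, $\sqrt n\,|X|$ is bounded in probability. Right multiplication by $e^X$ induces a map $\omega\mapsto\omega^X$ of $S^{d-1}$, smooth in $(\omega,X)$. The closed polygon has directions $\tilde\omega_j^X$.

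For a deterministic traceless self-adjoint matrix $Y$, put
$$\Delta_j(Y)=\theta(\tilde\omega_j^Y,\tilde\omega_{j+1}^Y)-\theta(\tilde\omega_j,\tilde\omega_{j+1}).$$
The triangle inequality on the sphere gives $|\Delta_j(Y)|\le C|Y|$ for $|Y|\le1$, with an absolute constant $C$. Almost surely $\tilde\omega_j\ne\pm\tilde\omega_{j+1}$. In that case $\Delta_j$ has a derivative $\ell_j$ at $Y=0$, and $|\ell_j|\le C$.

The linear functional $\mathbb E\ell_j$ is invariant under unitary conjugation, so it is zero. The $\ell_j$ are independent unless their indices are equal or cyclically adjacent. Hence $\mathbb E|\sum\ell_j|^2\le3C^2n$.

For $0<\epsilon\le1$, let
$$\eta_j=\sup_{0<|Y|\le\epsilon}\frac{|\Delta_j(Y)-\ell_j(Y)|}{|Y|}.$$
Its mean does not depend on $j$ or $n$, and tends to 0 with $\epsilon$ by dominated convergence. On the event $|X|\le\epsilon$, whose probability tends to 1,
$$\frac{|\kappa-\tilde\kappa|}{\sqrt n}\le\sqrt n\,|X|\Big(\frac1n\Big|\sum\ell_j\Big|+\frac1n\sum\eta_j\Big).$$
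The factor in parentheses has mean at most $C\sqrt{3/n}+\mathbb E\eta_1$. Let $n\to\infty$ and then $\epsilon\to0$. ∎

## 6. Crossings and knots

The average crossing number $\mathrm{ACN}$ of a space polygon is the mean number of crossings in its orthogonal projections. For equilateral random polygons its expectation is $\frac3{16}n\log n+O(n)$ [8]. For the symmetric measure we can give the exact value.

**Theorem 16.** *For $n\ge4$,*
$$\mathbb E(\mathrm{ACN};\mathrm{Pol}_3(n),\sigma)=\frac n4\Big(\frac13+\frac15+\dots+\frac1{2n-5}\Big).$$

The proof uses the fact that Gaussian configurations have Gaussian linear relations. This idea appears in work on Sylvester's problem [1, 10]; see [19] for that problem for random bridges. Kolpakov and Rivin [16] use it to count crossings of polygons with independent Gaussian vertices. We adapt it by writing $\sigma$ as a mixture of Gaussian measures.

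**Lemma 17.** *Let $N\in\{4,5\}$. Divide the edges of a random polygon in $\mathrm{Pol}_3(n)$ into $N$ consecutive blocks of sizes $n_1,\dots,n_N$. Let $a_i$ be the sum of the $i$th block, projected to $\mathbb R^{N-2}$.*

*Then the space $\{x\in\mathbb R^N:\sum x_ia_i=0\}$ is distributed as the span of $(1,\dots,1)$ and $(X_1,\dots,X_N)$. Here the $X_i$ are independent, and $H_i=X_i/\sqrt{1+X_i^2}$ has density proportional to $(1-t^2)^{n_i-1}$ on $(-1,1)$.*

*Proof.* An edge $\tilde e_j$ has characteristic function $(1+|\xi|^2)^{-1}$. So it is a centered Gaussian vector with covariance $2t_jI$, where the $t_j$ are independent standard exponential variables.

Let $T=\sum t_j$ and $\hat e_j=\tilde e_j-t_js/T$. Given the $t_j$, the closed polygon $\hat e$ is independent of $s$. For $\Phi$ as in Lemma 6, this gives
$$p_\Phi(0)=\mathbb E\big((4\pi T)^{-3/2}\,\Phi(\hat e)\big).$$
The ratios $t_j/T$ are independent of $T$, and hence so is the scale-invariant quantity $\Phi(\hat e)$. By Lemma 6, the polygon $\hat e$ has law $\sigma$ up to scale.

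Let $T_i\sim\mathrm{Gamma}(n_i)$ be the sum of the $t_j$ in the $i$th block, and condition on these sums. The $N-2$ coordinates of $(a_i/\sqrt{2T_i})_i$ are then independent standard Gaussian vectors in the hyperplane of $\mathbb R^N$ orthogonal to $(\sqrt{T_i})_i$. Their orthogonal complement is spanned by $(\sqrt{T_i})_i$ and a uniformly random line in that hyperplane. So it is distributed as the span of $(\sqrt{T_i})_i$ and a standard Gaussian vector $(\xi_i)_i$.

A vector $x$ is a relation exactly when $(x_i\sqrt{T_i})_i$ lies in this complement. We may therefore take $X_i=\xi_i/\sqrt{2T_i}$. Then $H_i$ is symmetric and $H_i^2=\xi_i^2/(\xi_i^2+2T_i)\sim\mathrm{Beta}(\frac12,n_i)$, as claimed. ∎

Note that $H_i$ is an increasing function of $X_i$, and that it is uniform when $n_i=1$. In general,
$$\mathbb EH_i^2=\frac1{2n_i+1},\qquad \mathbb EH_i^4=\frac3{(2n_i+1)(2n_i+3)}.$$

*Proof of Theorem 16.* By rotation invariance we may use one fixed projection. Take two edges separated by $j\ge1$ edges on one side and $k=n-2-j\ge1$ edges on the other. Apply Lemma 17 with block sizes $(1,j,1,k)$.

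The two edges cross exactly when there is a relation $(x_1,1,x_3,0)$ with $x_1,x_3\in(0,1)$. This means that $X_1$ and $X_3$ both lie between $X_2$ and $X_4$. Since $H_1$ and $H_3$ are uniform, the probability is
$$\frac14\,\mathbb E(H_2-H_4)^2=\frac14\Big(\frac1{2j+1}+\frac1{2k+1}\Big).$$
Sum over the first edge and over $1\le j\le n-3$, and divide by 2 because each pair is counted twice. ∎

We finish with the application to knots. The argument uses triangle moves, as in Calvo's study of hexagons [3]. We also use the fact that a polygon with at most five edges is unknotted [20].

**Corollary 18.** *Under the symmetric measure, at least $13/14$ of the polygons in $\mathrm{Pol}_3(6)$ and at least $145/168$ of the polygons in $\mathrm{Pol}_3(7)$ are unknotted.*

*Proof.* By the Gaussian description above, the vertices are almost surely in general position. Consider the triangle spanned by two consecutive edges, and a third edge separated from them by $j\ge1$ and $k\ge1$ edges. Apply Lemma 17 with block sizes $(1,1,j,1,k)$.

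The third edge pierces the triangle exactly when there is a relation $(x_1,x_2,1,x_4,0)$ with $0<x_1<x_2<1$ and $0<x_4<1$. So $X_1,X_2,X_4$ must lie between $X_3$ and $X_5$, with the first two in a prescribed order. This has probability
$$p_{jk}=\tfrac1{16}\,\mathbb E|H_3-H_5|^3.$$
For $|t|\le1$, the expectation $\mathbb E|H_3-t|^3$ equals $\frac14(1+6t^2+t^4)$ if $j=1$. It equals $\frac18+\frac98t^2+\frac38t^4-\frac1{40}t^6$ if $j=2$. Hence
$$p_{12}=p_{21}=\frac1{28},\qquad p_{13}=p_{31}=\frac5{168},\qquad p_{22}=\frac1{42}.$$

If no edge pierces the triangle spanned by $e_1$ and $e_2$, we can replace these edges by $e_1+e_2$ without changing the knot type. In a hexagon, only $e_4$ and $e_5$ can pierce that triangle. So the probability of knotting is at most $2p_{12}=\frac1{14}$.

In a heptagon, the triangle is pierced with probability at most $2p_{13}+p_{22}=\frac{14}{168}$. If it is not pierced, pass to the hexagon $(e_1+e_2,e_3,\dots,e_7)$. This hexagon is unknotted unless $e_6$ or $e_7$ pierces the triangle spanned by $e_3$ and $e_4$. That event has probability at most $p_{13}+p_{22}=\frac9{168}$. So the probability of knotting is at most $\frac{23}{168}$. ∎

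## 7. Future Directions

We have not found the distribution of $\kappa$ itself for fixed $n$. Theorem 5 offers a way to approach its higher moments, since $[\Phi]$ factors over disjoint sets of edges. It would be interesting to know which constants appear after $\zeta(3)$.

The Fourier inversion in Section 3 can also be attempted for other edgelength distributions. For equilateral polygons the analogue of $h$ is a normalized plane wave, and one may hope to obtain the variance of $\kappa$ in that model as well (cf. [6]).

Finally, Corollary 18 is still far from the truth: sampling in [5] suggests that only about one hexagon in $10{,}000$ is knotted. Geisz, Peterson, and Shonkwiler [11] have found the exact knotting probability for six independent points on the sphere. Since the knot type of a hexagon is determined by the linear relations among its edges, up to mirror image, an extension of Lemma 17 to six blocks may lead to an exact answer for the symmetric measure.
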